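# Szegő's theorem on Parreau–Widom sets by interlacing and averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of Christiansen's Szegő theorem on Parreau–Widom sets, allowing an arbitrary singular part and infinitely many eigenvalues. The Parreau–Widom condition enters through one inequality for two interlacing finite sets. Averaging this inequality against the arcsine law gives the upper bound. Averaging it against the Cauchy law gives the lower bound and the absolute continuity of the equilibrium measure. A third average improves the best known constant in the upper bound to the optimal one.

## 1. Introduction

Let $E\subset\mathbb R$ be a regular compact set with capacity $C>0$, equilibrium measure $\omega$, and Green function $g$ with pole at infinity. In each bounded gap of $E$, the function $g$ attains its maximum at a unique critical point $c_j$. We assume that $E$ is a *Parreau–Widom set*, that is,
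$$\mathrm{PW}:=\sum_j g(c_j)<\infty .$$

Let $J=\{a_n,b_n\}_{n\ge1}$ be a bounded Jacobi matrix with $\sigma_{\rm ess}(J)=E$ and spectral probability measure $d\mu=f\,dx+d\mu_{\rm s}$. Thus $X:=\operatorname{supp}\mu=E\cup\{x_k\}$, where the $x_k$ are the eigenvalues outside $E$. We assume the Blaschke condition
$$B:=\sum_k g(x_k)<\infty .$$
Write $|\cdot|$ for the Lebesgue measure of a set, and put
$$W_n=\frac{a_1\cdots a_n}{C^n},\qquad D=2e^{\mathrm{PW}+B},\qquad K=\frac{e^{\mathrm{PW}}}{\pi C}.$$
For a Borel function $\varphi$ with $\log^+|\varphi|\in L^1(\omega)$, define the geometric mean
$$G(\varphi)=\exp\int\log|\varphi|\,d\omega\in[0,\infty).$$

**Theorem 1.** *The measure $\omega$ is absolutely continuous, $\log^+f\in L^1(\omega)$, and*
$$K^{-1}G(f)\le W_n^2\le D^2\qquad(n\ge1),\tag{1}$$
$$\limsup_{n\to\infty}W_n^2\le D^2\,|E|\,G(f).\tag{2}$$
*Consequently,*
$$\limsup_{n\to\infty}W_n>0\iff\int_E\log f\,d\omega>-\infty ,$$
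*and in that case $0<\liminf W_n\le\limsup W_n<\infty$.*

The last sentence is the main theorem of Christiansen [3, Theorem 2 and its corollary].

### Earlier proofs

The interval case goes back to Szegő. Finite gap sets were treated by Widom [12] and by Christiansen, Simon and Zinchenko [4], and homogeneous sets by Peherstorfer and Yuditskii [8]. I know of two routes to the general theorem.

Christiansen's proof [3] uses the covering space formalism of Sodin and Yuditskii [11]. It shows that the lifted $m$-function has bounded characteristic and no singular inner factor. It then derives step-by-step sum rules and passes to the limit using eigenvalue estimates and semicontinuity of entropy.

The simpler route is the recent one of Alpan and Zinchenko [2, Theorem 2.5]. Let $w$ be the density of $\mu$ with respect to $\omega$. Among other results, they prove
$$\limsup_{n\to\infty} W_n^2\le D^2G(w),\tag{3}$$
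while $W_n^2\ge G(w)$ follows from Jensen's inequality (Alpan [1]). They use the Gibbs variational formula and take weighted Chebyshev polynomials as trial polynomials. To reach Christiansen's statement, this route needs two substantial inputs.

* **The weighted Totik–Widom bound** of Christiansen, Simon and Zinchenko [6, Theorem 2.8], which extends [5]. Its proof constructs an auxiliary set for each degree and determines its band structure. It represents the extremal function by complex Green functions of that set, computes harmonic measures of the bands, and compares the Green functions of the two sets. In [2], eigenvalues are then admitted through an outer approximation by finite gap sets. The unweighted bound with isolated points is due to Dukes and Zinchenko [7].
* **The passage from $w$ to $f$.** This requires $\omega\ll dx$ and $\log(d\omega/dx)\in L^1(\omega)$. In [3, §4.1] these facts come from the reflectionless property of $\omega$, boundary values of Cauchy integrals, and the covering map.

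### What is new

The contribution is the proof in Sections 2–4. From [1, 2] I keep the use of geometric means and of Chebyshev trial polynomials. Each of the two inputs above is replaced by a short averaging argument (Propositions 4 and 6), and both arguments start from the same counting lemma. Neither input is quoted, and I claim novelty for the proofs of these propositions rather than for their statements.

The argument uses no covering map, Hardy space, boundary value theory, sum rule or entropy theorem. It uses no auxiliary or approximating sets, and no Green function other than $g$.

The method also improves (3). For $0<p<\infty$, put
$$W_{p,n}=C^{-n}\inf\{\|P\|_{L^p(\mu)}:P\text{ monic of degree }n\},\qquad M_p=\frac1\pi\int_0^\pi|\cos\theta|^p\,d\theta<1 .$$

**Theorem 2.** *Write $d\mu=w\,d\omega+d\mu^\perp$ with $\mu^\perp\perp\omega$. Then*
$$\limsup_{n\to\infty}W_{p,n}^p\le M_p\,D^p\,G(w).$$
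*In particular, $\limsup W_n^2\le 2e^{2\mathrm{PW}+2B}G(w)$. If $\mu=\omega$, then $W_{p,n}^p\le 2^pM_p\,e^{p\,\mathrm{PW}}$ for every $n\ge1$.*

The bound in [2] is the same without the factor $M_p$. For $p=2$ the constant drops from $4$ to $2$. This is optimal, since $W_n^2=2$ for the equilibrium measure of an interval. To my knowledge, Theorem 2 is new for general Parreau–Widom sets. It is not used in the proof of Theorem 1.

Two further debts should be recorded. Interlacing is used to bound sums of values of $g$ in [3, 11], and related gap counts appear in [2, 7]. Averaging over the values taken by a function is the device of Cartan and Frostman from value distribution theory. It is applied in [3] to the lifted $m$-function, whereas here it is applied only to rational functions.

## 2. Background and the counting lemma

We need one fact from potential theory, namely Frostman's theorem for a regular set [9, Chapters 3–4]:
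$$\int\log|z-x|\,d\omega(x)=\log C+g(z)\quad(z\in\mathbb C),\qquad g\ge0,\qquad g|_E=0 .$$
This formula shows that $g$ is concave on each gap, decreasing to the left of $E$, and increasing to the right of $E$. It also gives
$$G(P)=C^n\exp\sum_{k=1}^n g(z_k)\ \ge\ C^n\qquad\text{for }P(x)=\prod_{k=1}^n(x-z_k).\tag{4}$$

From orthogonal polynomials we need only the extremal property
$$a_1\cdots a_n=\min\{\|P\|_{L^2(\mu)}:P\text{ real and monic of degree }n\}.\tag{5}$$

We also use two classical integrals. With $\gamma_\varepsilon(s)=\dfrac{\varepsilon}{\pi(s^2+\varepsilon^2)}$ for $\varepsilon>0$, they are
$$\frac1\pi\int_0^\pi\log|v-\cos\theta|\,d\theta=-\log2\qquad(-1\le v\le1),\tag{6}$$
$$\int_{\mathbb R}\log|v+s|\,\gamma_\varepsilon(s)\,ds=\log|v+i\varepsilon|\qquad(v\in\mathbb R).\tag{7}$$
For (6), write $2|\cos\alpha-\cos\theta|=|e^{i\theta}-e^{i\alpha}|\,|e^{i\theta}-e^{-i\alpha}|$. For (7), substitute $s=\varepsilon\tan\theta$, so that $v+s=|v+i\varepsilon|\cos(\theta-\alpha)/\cos\theta$ with $\alpha=\arg(v+i\varepsilon)$.

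The functional $G$ is multiplicative and is monotone in $|\varphi|$. For $\varphi\ge0$, monotone convergence gives $G(\varphi+\varepsilon)\downarrow G(\varphi)$ as $\varepsilon\downarrow0$. Throughout, $I$ is a fixed compact interval containing $X$ in its interior.

**Lemma 3.** *If $t_0<y_1<t_1<\dots<y_n<t_n$ are real numbers, then*
$$\sum_{k=1}^n g(y_k)\le \mathrm{PW}+\sum_{k=0}^n g(t_k).$$

*Proof.* For $\lambda>0$, the set $\{x\in\mathbb R:g(x)>\lambda\}$ consists of two half-lines and one interval for each $j$ with $g(c_j)>\lambda$. By interlacing, each half-line contains at least as many $t$'s as $y$'s. In each interval, the number of $y$'s exceeds the number of $t$'s by at most one. Hence
$$\#\{k:g(y_k)>\lambda\}\le\#\{j:g(c_j)>\lambda\}+\#\{k:g(t_k)>\lambda\}.$$
Integrate over $\lambda\in(0,\infty)$. ∎

## 3. Two averages

### The arcsine average

**Proposition 4.** *If $R$ is a real polynomial, positive on $I$, and $n>\deg R$, then*
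$$W_n\,G(R)\le D\,\|R\|_{L^2(\mu)} .$$

*Proof.* Let $T$ minimize $\max_X|T|/R$ among real monic polynomials of degree $n$. The minimum $\tau$ is positive because $X$ is infinite. Put $u=T/(\tau R)$, so that $|u|\le1$ on $X$.

By Chebyshev's alternation argument, there are points $t_0<\dots<t_n$ of $X$ at which $u$ takes the values $\pm1$ alternately. Indeed, otherwise the compact set $Y=\{x\in X:|u(x)|=1\}$ splits, from left to right, into at most $n$ maximal blocks on which $u$ is constant. Placing a simple zero between consecutive blocks gives a polynomial $q$ of degree less than $n$ with $qu>0$ on $Y$. Then $\max_X|T-\varepsilon q|/R<\tau$ for small $\varepsilon>0$, a contradiction.

For $-1<s<1$, the polynomial
$$T-s\tau R=\tau R\,(u-s)$$
is monic of degree $n$ and alternates in sign at the $t_k$. Its $n$ zeros therefore interlace with the $t_k$. The $t_k$ are distinct points of $X$, so $\sum g(t_k)\le B$. By (4) and Lemma 3,
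$$\log\bigl(\tau G(R)\bigr)+\int\log|u-s|\,d\omega\le n\log C+\mathrm{PW}+B\qquad(-1<s<1).\tag{8}$$

Put $s=\cos\theta$ and average over $\theta\in(0,\pi)$. The integrand is at most $\log2$, so we may exchange the integrals. By (6), the integral term averages to $-\log2$. Thus
$$\tau\,G(R)\le D\,C^n .$$
Finally, (5) gives $a_1\cdots a_n\le\|T\|_{L^2(\mu)}\le\tau\|R\|_{L^2(\mu)}$. ∎

### From continuous to Borel functions

The following routine approximation is used twice.

**Lemma 5.** *Let $\sigma$ be a finite positive measure on $I$ and let $\kappa>0$. Suppose that $\kappa\,G(\varphi)\le\int\varphi\,d\sigma$ for all positive continuous $\varphi$ on $I$. Then every Borel function $\varphi\ge0$ in $L^1(\sigma)$ has $\log^+\varphi\in L^1(\omega)$ and satisfies the same inequality.*

*Proof.* Let $0<\varepsilon<N$. Continuous functions are dense in $L^1(\sigma+\omega)$, so $\min(\varphi+\varepsilon,N)$ is the $(\sigma+\omega)$-a.e. limit of continuous functions with values in $[\varepsilon,N]$. By bounded convergence it satisfies the inequality. Letting $N\to\infty$ gives
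$$\kappa\exp\int\log(\varphi+\varepsilon)\,d\omega\le\int(\varphi+\varepsilon)\,d\sigma<\infty .$$
Hence $\log^+\varphi\in L^1(\omega)$. Now let $\varepsilon\downarrow0$. ∎

### The Cauchy average

**Proposition 6.** *Every Lebesgue integrable Borel function $\varphi\ge0$ on $I$ has $\log^+\varphi\in L^1(\omega)$ and satisfies*
$$G(\varphi)\le K\int_I\varphi\,dx .\tag{9}$$

*Proof.* Take real numbers $t_0<\dots<t_n$ and masses $m_k>0$ with sum $m$. The function $F(z)=\sum_k m_k/(z-t_k)$ changes sign between consecutive poles. Therefore
$$F(z)=m\,\frac{\prod_{k=1}^n(z-y_k)}{\prod_{k=0}^n(z-t_k)},\qquad t_0<y_1<t_1<\dots<y_n<t_n .$$
Translation preserves interlacing, so (4) and Lemma 3 give
$$\int\log|F(x+s)|\,d\omega(x)\le\log\frac mC+\mathrm{PW}\qquad(s\in\mathbb R).$$

Average this against $\gamma_\varepsilon(s)\,ds$, applying (7) to each linear factor. Fubini's theorem applies because $\int\bigl|\log|v+s|\bigr|\gamma_\varepsilon(s)\,ds$ is locally bounded in $v$. We obtain $G\bigl(F(\cdot+i\varepsilon)\bigr)\le\pi Km$. Since
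$$|F(x+i\varepsilon)|\ge-\operatorname{Im}F(x+i\varepsilon)=\pi\sum_k m_k\gamma_\varepsilon(x-t_k),$$
it follows that
$$G\Bigl(\sum_k m_k\gamma_\varepsilon(\cdot-t_k)\Bigr)\le K\sum_k m_k .\tag{10}$$

Now let $\varphi$ be positive and continuous on $I$, and put $\varphi_\varepsilon(x)=\int_I\varphi(t)\gamma_\varepsilon(x-t)\,dt$. Applying (10) to Riemann sums of this integral gives $G(\varphi_\varepsilon)\le K\int_I\varphi\,dx$. Letting $\varepsilon\downarrow0$ gives (9), because $E$ lies in the interior of $I$. In both steps the convergence is uniform on $E$ and the limit is positive and continuous, so $G$ passes to the limit. Lemma 5 gives the general case. ∎

## 4. Proof of Theorem 1

**Absolute continuity.** Let $Z\subset I$ be a Borel set with $|Z|=0$. Taking $\varphi=\exp(N\mathbf 1_Z)$ in (9) gives $e^{N\omega(Z)}\le K|I|$ for all $N$. Hence $\omega(Z)=0$. Proposition 6 also gives $\log^+f\in L^1(\omega)$. So $G(f)$ is well defined and does not depend on the representative of $f$.

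**Proof of (1).** Let $P$ be the minimizer in (5). By (4) and (9),
$$C^{2n}G(f)\le G(P^2f)\le K\int_IP^2f\,dx\le K\,(a_1\cdots a_n)^2 .$$
This is the lower bound. The upper bound is Proposition 4 with $R=1$.

**Proof of (2).** Let $L=\limsup W_n^2$, which is finite by (1). We may assume $L>0$. By Proposition 4, the inequality
$$L\,G(\varphi)\le D^2\int\varphi\,d\mu\tag{11}$$
holds for $\varphi=R^2$ whenever $R$ is a polynomial positive on $I$. By Weierstrass' theorem applied to $\sqrt\varphi$, it holds for all positive continuous $\varphi$. By Lemma 5, it holds for all bounded Borel $\varphi\ge0$.

Choose a Borel set $A\subset E$ with $|E\setminus A|=0$ and $\mu_{\rm s}(A)=0$. Then $\omega(A)=1$ by absolute continuity. For $\varphi=\mathbf 1_A/(f+\varepsilon)$ we have
$$G(\varphi)=\frac1{G(f+\varepsilon)},\qquad\int\varphi\,d\mu=\int_A\frac{f}{f+\varepsilon}\,dx\le|E| .$$
So (11) gives $L\le D^2|E|\,G(f+\varepsilon)$. Letting $\varepsilon\downarrow0$ proves (2).

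**Conclusion.** If $\int\log f\,d\omega>-\infty$, then $G(f)>0$, and (1) bounds $W_n$ above and away from zero. Otherwise $G(f)=0$, and (2) gives $W_n\to0$. ∎

## 5. The optimal constant: proof of Theorem 2

We average (8) against a different measure. Let $\rho$ be the distribution of $s=r\cos\theta$ under the probability measure $pr^{p-1}\,dr\,d\theta/\pi$ on $(0,1)\times(0,\pi)$. This is the Ullman distribution [10, §IV.5], which for $p=2$ is the semicircle law. Its potential is
$$\int\log|v-s|\,d\rho(s)=-\log2+\frac1p\Bigl(\frac{|v|^p}{M_p}-1\Bigr)\qquad(-1\le v\le1).\tag{12}$$

To verify this, put $h(v)=\log2+\frac1\pi\int_0^\pi\log|v-\cos\theta|\,d\theta$. The function $h$ is even, grows logarithmically, and vanishes on $[-1,1]$ by (6). The left side of (12) equals
$$\int_0^1\Bigl(\log\frac r2+h(v/r)\Bigr)pr^{p-1}\,dr=-\log2-\frac1p+\beta|v|^p,\qquad \beta=\int_0^1h(1/r)\,pr^{p-1}\,dr .$$
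By (6), the average of the left side of (12) over $v=\cos\alpha$, $0<\alpha<\pi$, is $-\log2$. Hence $\beta M_p=1/p$, which proves (12).

Let $R,n,T,\tau,u$ be as in the proof of Proposition 4, and put $m=\int|u|^p\,d\omega$. Averaging (8) against $\rho$ gives
$$\tau^p\,G(R^p)\le D^pC^{np}\exp(1-m/M_p).$$
Let $\varphi\ge0$ be a bounded Borel function with $\varphi\,d\mu\le d\omega$, and put $\delta=\int|R^p-\varphi|\,d\mu$. Using $|u|\le1$ on $X$ and then $y\le e^{y-1}$, we get
$$\int|T|^p\,d\mu=\tau^p\int|u|^pR^p\,d\mu\le\tau^p(m+\delta)\le\tau^pM_p\exp\Bigl(\frac{m+\delta}{M_p}-1\Bigr).$$
When the last two estimates are combined, $m$ cancels:
$$W_{p,n}^p\,G(R^p)\le M_pD^p\,e^{\delta/M_p}\qquad(n>\deg R).\tag{13}$$
If $\mu=\omega$, then $B=0$, and $R=\varphi=1$ gives the last assertion of the theorem.

In general, choose a Borel set $A\subset E$ with $\omega(A)=1$ and $\mu^\perp(A)=0$. Take $\varphi=\mathbf 1_A/(w+\varepsilon)$, which satisfies $\varphi\,d\mu\le d\omega$, and fix $\eta>0$. The approximation in Lemma 5, together with Weierstrass' theorem, gives polynomials $R_j$ that lie between two fixed positive constants on $I$ and satisfy $R_j^p\to\varphi+\eta$ almost everywhere with respect to $\mu+\omega$. By bounded convergence,
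$$\int|R_j^p-\varphi|\,d\mu\to\eta,\qquad G(R_j^p)\to G(\varphi+\eta)\ge\frac1{G(w+\varepsilon)} .$$
In (13) with $R=R_j$, let $n\to\infty$ and then $j\to\infty$. This yields
$$\limsup_{n\to\infty}W_{p,n}^p\le M_pD^p\,e^{\eta/M_p}\,G(w+\varepsilon).$$
Let $\eta\downarrow0$ and $\varepsilon\downarrow0$. For $p=2$, note that $M_2=\tfrac12$ and $W_{2,n}=W_n$. ∎
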